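\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\CV}{\mathcal V}
\newcommand{\CZ}{\mathcal Z}

\title{Diffusion-coalescence on the fully-connected lattice:\\
exact solution with quenched disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Turban and Fortin obtained the exact statistics of the reaction $A+A\to A$ on the
fully-connected lattice when all sites are equivalent. We solve the same problem
when each of the $N$ sites has its own hopping rate, so that the number of
particles is no longer a Markov chain. A duality relation and a mapping onto the
Gaudin model give the distributions of the particle number and of the
first-passage times at any size and any time, amplitudes included. At finite
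density the fluctuations are Gaussian, with a variance given by one-particle
quantities. When a finite number of particles is left, a variational principle
determines the limit laws for every sequence of disorder. The theta-function laws
of the pure system persist if and only if no site carries a finite fraction of the
total trapping time. The laws for one deep trap are found in closed form. For
Bouchaud traps of index $\alpha<1$ the exponent of the essential singularity
changes from $1$ to $\alpha$.
\end{abstract}

\section{Introduction}

Few reaction-diffusion systems are simple enough for their full probability
distributions to be known at all times~\cite{KRB}. With quenched disorder there
are fewer still, and the exact results that exist mostly concern one
dimension~\cite{SM}.

For the process $A+A\to A$ on the fully-connected lattice with $N$ equivalent
sites, Turban and Fortin~\cite{TF} computed the distribution $S_N(s,k)$ of the
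number $s$ of particles after $k$ updates, and the distribution $T_N(v,k)$ of the
number of updates needed to come down to $v$ particles. They found Gaussian
fluctuations for $v=O(N)$, and theta-function laws with an essential singularity
for $v=O(1)$. In this pure system $s$ is a death chain, a discrete-time version of
the block count of Kingman's coalescent~\cite{Kingman,Tavare,Griffiths}. The same
asymptotic behaviour has been established on many other graphs, for the
coalescence time~\cite{Cox,Oliveira} and for the density~\cite{HLYZ}.

Here a particle leaves site $i$ at a rate $r_i=1/\tau_i$ which depends on the
site. One particle then follows Bouchaud's mean-field trap model~\cite{Bouchaud},
$\tau_i$ being the depth of the trap. The coalescing system is dual to the
heterogeneous voter model. For that model the mean consensus time has been
estimated in a diffusion approximation~\cite{MGR,Baxter}, and Hartung and
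M\"onch~\cite{HM} have constructed the scaling limit for heavy-tailed depths. We
know of no exact distribution. The difficulty is that the positions of the
particles now matter, so that the $N$ states of the pure problem are replaced by
$2^N-1$.

Our main result is that both distributions can still be computed exactly. Starting
from the full lattice,
\begin{equation}
S_N(s,k)=\sum_{n=s}^Nc_{s,n}Z_n(k),\qquad
c_{s,n}=(-1)^{n-s}\frac{(2n-1)\,(n+s-2)!}{s!\,(s-1)!\,(n-s)!},
\label{S}
\end{equation}
where $Z_1=1$ and, for $n\ge2$,
\begin{equation}
Z_n(k)=n(n-1)\,(2n-2)!\sum_{\{u\}}\frac{1}{\det G}\left(1-\frac EN\right)^k,
\qquad E=\sum_{p=1}^nu_p .
\label{Z}
\end{equation}
The sum runs over the sets of $n$ distinct complex numbers which solve
\begin{equation}
\sum_{i=1}^N\frac1{r_i-u_p}-\frac{2n-2}{u_p}+\sum_{q\ne p}\frac2{u_p-u_q}=0,
\qquad p=1,\dots,n,
\label{bethe}
\end{equation}
and $G$ is the $n\times n$ matrix
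\begin{equation}
G_{pp}=2n-2+\sum_{i=1}^N\frac{u_p^2}{(r_i-u_p)^2}
-\sum_{q\ne p}\frac{2u_p^2}{(u_p-u_q)^2},\qquad
G_{pq}=\frac{2u_pu_q}{(u_p-u_q)^2}.
\label{G}
\end{equation}
Equation~\eqref{Z} holds for generic rates, in a sense which includes the pure
system, and determines $Z_n$ for all rates by continuity. The corresponding
expression for $T_N(v,k)$ is~\eqref{T}.

For $v=O(N)$ the density is $1/[1+U(t)]$, where $U(t)$ is the mean number of jumps
of a single particle. The fluctuations are Gaussian, with the
variances~\eqref{kappa} and~\eqref{chi}.

For $v=O(1)$ the relevant variables are
\begin{equation}
\Lambda=\sum_{i=1}^N\tau_i,\qquad \theta=\frac t\Lambda,\qquad
a_i=\frac{\tau_i}{\Lambda},\qquad a_1\ge a_2\ge\cdots .
\label{scaled}
\end{equation}
Whenever each $a_i$ has a limit as $N\to\infty$, the scaled first-passage time
$\theta(v)$ has a limit law, given by~\eqref{limit}. The laws of~\cite{TF} are
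recovered for all $v$ if and only if $a_1\to0$. As $\theta\to0$, the probability
$P$ that $\theta(1)\le\theta$ behaves as
\begin{equation}
P\simeq\begin{cases}
(\pi/\theta)^{3/2}\,\e^{-\pi^2/(4\theta)}&\text{without deep traps, as in \cite{TF},}\\[2pt]
(1+1/a_1)(\pi a_0/\theta)^{1/2}\,\e^{-\pi^2a_0/(4\theta)}&\text{with one deep trap, }a_0=1-a_1>0,
\end{cases}
\label{short}
\end{equation}
whereas $P=\exp(-\theta^{-\alpha+o(1)})$ for Bouchaud traps of index $\alpha<1$.

Section~2 deals with the number of particles. The problem is reduced to one of
non-colliding walkers, which is then diagonalized. Section~3 deals with
first-passage times and their limit laws. Section~4 contains a discussion, and the
longer proofs are given in five appendices.

\section{Number $s$ of particles left after $k$ updates}

\subsection{Model and transition matrix}

There are $N\ge2$ sites, with rates $0<r_i\le1$. The state is the set $A$ of
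occupied sites, $s=|A|$, and the lattice is initially full. At each update a site
$i$ is chosen uniformly, and it \emph{fires} with probability $r_i$. When it fires,
its particle, if there is one, jumps to a site chosen uniformly among all $N$. It
coalesces with any other particle found there. Time is $t=k/N$, and the model
of~\cite{TF} is $r_i=1$. If $\mathsf F_i$ is the stochastic matrix describing a
firing of $i$, the transition matrix is
\begin{equation}
\mathsf T=1+\frac1N\sum_{i=1}^Nr_i(\mathsf F_i-1).
\label{trans}
\end{equation}
An overbar denotes an average over the dynamics at fixed rates.

\subsection{Reduction to non-colliding walkers}

Consider $n$ walkers on a set $B$ of $n$ distinct sites. They move by the same
rules, but the process is killed at the first collision. A firing of $i$ acts on
functions of $B$ through a matrix $\mathsf K_i$, with $(\mathsf K_if)(B)=f(B)$ if
$i\notin B$ and
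\begin{equation}
(\mathsf K_if)(C\cup i)=\frac1N\sum_{j\notin C}f(C\cup j),\qquad |C|=n-1,\quad i\notin C.
\end{equation}
With $(s)_n=s(s+1)\cdots(s+n-1)$, define
\begin{equation}
(\mathsf Df)(A)=\frac1{(s)_n}\sum_{B\subset A,\ |B|=n}f(B).
\end{equation}
We claim that
\begin{equation}
\mathsf F_i\mathsf D=\mathsf D\mathsf K_i .
\label{dual}
\end{equation}
This is clear on sets $A$ which do not contain $i$. For $A=A_0\cup i$ with
$i\notin A_0$, put
\[
F=\sum_{B\subset A_0}f(B),\qquad
F'=\sum_{C\subset A_0,\ |C|=n-1}\ \sum_{j\notin C}f(C\cup j).
\]
The $s-1$ destinations in $A_0$ contribute $(s-1)F/(s-1)_n=(s+n-1)F/(s)_n$ to
$N(\mathsf F_i\mathsf Df)(A)$. For $s=1$ this term is absent and $F=0$. The
$N-s+1$ other destinations contribute $[(N-s+1)F+F'-nF]/(s)_n$, where $nF$ removes
the terms of $F'$ with $j\in A_0$. The total is $(NF+F')/(s)_n$, which equals
$N(\mathsf D\mathsf K_if)(A)$.

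By~\eqref{trans}, the same relation links the two evolutions over $k$ updates.
Taking $f=n!$ gives
\begin{equation}
Z_n(k):=\overline{\phi_n(s(k))}=\phi_n(N)\,W_n(k),\qquad
\phi_n(s)=\prod_{j=0}^{n-1}\frac{s-j}{s+j}.
\label{moments}
\end{equation}
Here $W_n(k)$ is the probability that $n$ walkers, started on a uniformly chosen
set of $n$ sites, have not collided after $k$ updates. In particular $Z_1=1$.

The $\phi_n$ are the eigenfunctions of the pure death chain. They obey the
inversion formula $\sum_{n\ge s}c_{s,n}\phi_n(s')=\delta_{s,s'}$ (see~\cite{Tavare}
and appendix~A of~\cite{TF}). Averaging this formula over $s'=s(k)$
proves~\eqref{S}, for all rates. It remains to compute $Z_n$ for $2\le n\le N$.

\subsection{Eigenvalue problem}

At each update the distribution $\mu(B)$ of the $n$ walkers is multiplied by
$1-H/N$, where
\begin{equation}
(H\mu)(B)=\sum_{i\in B}r_i\,\mu(B)
-\frac1N\sum_{j\in B}\ \sum_{i\notin B\setminus j}r_i\,\mu\big((B\setminus j)\cup i\big).
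\label{H}
\end{equation}
Up to a similarity transformation this is the $p+ip$ pairing
Hamiltonian~\cite{ILSZ}, a trigonometric Gaudin model~\cite{Gaudin}, at a
particular coupling. Such models are known to be related to rational Gaudin models
with one more spin at the origin (see e.g.~\cite{JV}). We construct this relation
directly, in a form which also gives the overlaps with the initial state.

Add $m=2n-2$ \emph{frozen} sites with $r_i=0$ to the $N$ true ones. Let
$\sigma_i^+$ and $\sigma_i^-$ create and remove a hard-core particle at $i$. Summing
over all $N+m$ sites, put
\begin{equation}
S^\pm=\sum_i\sigma_i^\pm,\qquad X=\sum_ir_i\sigma_i^+\sigma_i^-,\qquad
R^-=[S^-,X]=\sum_ir_i\sigma_i^- .
\end{equation}
Configurations are orthonormal for a bilinear form $\langle\cdot,\cdot\rangle$. Let
$\CV$ be the space of $n$-particle vectors $\Psi$ which are symmetric in the frozen
sites and satisfy $S^-\Psi=0$.

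Write $\Psi_C$ for the component of $\Psi$ on a set $C$ of true sites completed by
$j=n-|C|$ frozen ones. The condition $S^-\Psi=0$ reads
$\sum_{i\notin C}\Psi_{C\cup i}+(m-j+1)\Psi_C=0$ for $1\le j\le n$, the sum being
over true sites. Since $m-j+1>0$, the components $\mu(B)=\Psi_B$ with $|B|=n$ are
free and determine the others:
\begin{equation}
\Psi_C=(-1)^j\binom mj^{-1}\rho(C),\qquad \rho(C)=\sum_{B\supset C}\mu(B).
\label{ext}
\end{equation}
This is checked by means of
\begin{equation}
\sum_{i\notin C}\rho(C\cup i)=(n-|C|)\,\rho(C),\qquad |C|<n.
\label{constraint}
\end{equation}
We may therefore identify $\CV$ with the space of the $\mu$'s. The total mass of
$\mu$ is $\rho(\emptyset)$.

On states with $n-1$ particles one has $[S^-,S^+]=N+m-2(n-1)=N$, which is the
reason for the choice of $m$. For $\Psi\in\CV$ one also has $S^-X\Psi=R^-\Psi$ and
$S^-R^-\Psi=0$. Hence $X\Psi-S^+R^-\Psi/N$ belongs to $\CV$. Its components on sets
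of $n$ true sites are exactly~\eqref{H}. Since the range of $S^+$ is orthogonal to
$\CV$, we conclude that
\begin{equation}
H=\Pi X\quad\text{on }\CV,
\label{compress}
\end{equation}
where $\Pi$ is the orthogonal projection onto $\CV$. Thus $H$ is real symmetric,
with eigenvalues in $[0,n]$.

Now introduce the Bethe vectors
\begin{equation}
\Psi_u=\prod_{p=1}^nS^+(u_p)\,|0\rangle,\qquad
S^+(u)=\sum_{i=1}^{N+m}\frac{\sigma_i^+}{r_i-u},
\end{equation}
where $|0\rangle$ is the empty lattice. From $[X,S^+(u)]=uS^+(u)+S^+$ it follows
that $X\Psi_u-E\Psi_u$ lies in the range of $S^+$. Therefore $H\Psi_u=E\Psi_u$ as
soon as $\Psi_u\in\CV$.

Group the $N+m$ sites by their rates. The vectors which are symmetric within each
group form a tensor product of irreducible $sl_2$ modules, whose highest weights
are the sizes of the groups. On it $\langle\cdot,\cdot\rangle$ is the Shapovalov
form. We use two known facts about the $sl_2$ Gaudin model.
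\begin{itemize}
\item[(i)] Fix the sizes of the groups, and let $N+m\ge2n$, as is the case here. If
the distinct rates lie outside a proper algebraic set, the solutions
of~\eqref{bethe} are non-degenerate, and the corresponding $\Psi_u$ form a basis of
the symmetric $n$-particle vectors annihilated by $S^-$ (\cite{SV}, theorem~1 and
section~1.5).
\item[(ii)] These vectors are mutually orthogonal, and
$\langle\Psi_u,\Psi_u\rangle$ is the Jacobian determinant of the left-hand sides
of~\eqref{bethe} with respect to the $u_q$~\cite{SV,Varchenko}.
\end{itemize}
In our notation (ii) gives
\begin{equation}
\langle\Psi_u,\Psi_u\rangle=\det G\,\prod_{p=1}^nu_p^{-2}.
\label{norm}
\end{equation}
We call the rates \emph{generic} when the conclusion of (i) holds for every $n$.
That conclusion is invariant under affine changes of the $N+m$ rates, so nothing is
lost by placing the frozen rate at $0$. Independent rates with a probability
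density are generic almost surely. Equal rates are always generic.

\subsection{Probability distribution}

Let $\Omega\in\CV$ correspond to the uniform distribution $\mu=1/\binom Nn$.
Averaging any $\Psi\in\CV$ over the permutations of the true sites gives
$\rho(\emptyset)\Omega$. Together with the norm computed in appendix~A, this gives
\begin{equation}
\langle\Omega,\Psi\rangle=\rho(\emptyset)\langle\Omega,\Omega\rangle,\qquad
\langle\Omega,\Omega\rangle=\left[\binom mn\phi_n(N)\right]^{-1}.
\label{overlap}
\end{equation}
Since $W_n(k)$ is the mass of $(1-H/N)^k\Omega$, we have for all rates
\begin{equation}
Z_n(k)=\phi_n(N)\frac{\langle\Omega,(1-H/N)^k\Omega\rangle}{\langle\Omega,\Omega\rangle}
=\sum_Ew_n(E)\left(1-\frac EN\right)^k .
\label{spectral}
\end{equation}
The sum is over the eigenvalues of $H$. The weights $w_n(E)$ are non-negative and
add up to $\phi_n(N)\le1$.

For generic rates $\Omega$ can be expanded on the Bethe vectors. The component of
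$\Psi_u$ on $n$ frozen sites is $(-1)^nn!/\prod_pu_p$. By~\eqref{ext}, its mass is
then $\binom mnn!/\prod_pu_p$. With~\eqref{norm} and~\eqref{overlap}, its weight
in~\eqref{spectral} is
\begin{equation}
\frac{\phi_n(N)\langle\Omega,\Psi_u\rangle^2}
{\langle\Omega,\Omega\rangle\langle\Psi_u,\Psi_u\rangle}
=\binom mn\frac{(n!)^2}{\det G}=\frac{n(n-1)(2n-2)!}{\det G}.
\end{equation}
This proves~\eqref{Z}.

When all $r_i=1$ there is one solution for each $n$, and it carries the whole weight
$\phi_n(N)$. Multiplying~\eqref{bethe} by $u_p(1-u_p)$ and summing over $p$ gives
$E=n(n-1)/N$, so that~\eqref{S} becomes the formula of~\cite{TF}. For $N=n=2$ the
$u_p$ are the roots of $u^2-\frac12(r_1+r_2)u+\frac13r_1r_2$ and $\det G=12$. This
gives $S_2(2,k)=[1-(r_1+r_2)/4]^k$, as it should.

\subsection{Density and fluctuations in the scaling limit}

Let $N\to\infty$ with $k/N\to t$. Assume that the empirical distribution of the
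rates converges weakly to a probability distribution on $(0,1]$, and write
$\langle\cdot\rangle$ for the average over it. Define $U_r$ and $g_r$ by the linear
equations
\begin{equation}
\begin{aligned}
U_r'&=r(1+U-U_r),& U&=\langle U_r\rangle,& U_r(0)&=0,\\
g_r'&=-rg_r+\langle rg_r\rangle,&&& g_r(0)&=1.
\end{aligned}
\label{one}
\end{equation}
They describe a single walker. The function $U_r(t)$ is its mean number of jumps
when it starts from a site of rate $r$. The function $g_r(t)/N$ is its probability
of being on a given site of rate $r$ when it starts uniformly. One has
$U'=\langle rg_r\rangle>0$, and the Laplace transform of $1+U$ is
$[z^2\langle(z+r)^{-1}\rangle]^{-1}$.

Let $U^{(N)}(k)$ be the mean number of jumps in $k$ updates of a walker started
uniformly on the finite lattice, jumps onto the same site included. Appendix~B
shows that $N^{1/2}[N/s-1-U^{(N)}(k)]$ converges to a centred Gaussian variable
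with variance
\begin{equation}
V(t)=U(t)[1+U(t)]^2-tU'(t)^2-\Gamma(0,t)-2\int_0^t\Gamma(t',t)\,U'(t')\,dt',
\label{V}
\end{equation}
where $\Gamma(t',t)=\langle g_r(t')U_r(t-t')^2\rangle$. Consequently
$s/N\to1/[1+U(t)]$, and the variable $N^{-1/2}\{s-N/[1+U^{(N)}(k)]\}$ is
asymptotically Gaussian with variance
\begin{equation}
\kappa(t)=\frac{V(t)}{[1+U(t)]^4}.
\label{kappa}
\end{equation}
In the pure system $U=t$ and $V=t^2+t^3/3$, which gives the function $\kappa$
of~\cite{TF}.

\section{First-passage time to $v$ particles}

\subsection{Probability distribution and mean value}

Let $t(v)$ be the first time at which $s=v$, with $1\le v<N$. Then $t(v)>k/N$ if
and only if $s(k)>v$, and~\eqref{S} gives
\begin{equation}
\Prob[t(v)>k/N]=\sum_{n=v+1}^Nd_{v,n}Z_n(k),\qquad
d_{v,n}=\sum_{s=v+1}^nc_{s,n}=\frac{v(v+1)}{n(n-1)}\,c_{v+1,n}.
\label{tail}
\end{equation}
The sum over $s$ telescopes because
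$s(s+1)c_{s+1,n}=[s(s-1)-n(n-1)]c_{s,n}$. Taking the difference between $k-1$ and
$k$ and using~\eqref{Z}, we obtain for generic rates
\begin{equation}
T_N(v,k)=\sum_{n=v+1}^N\frac{(-1)^{n-v-1}(2n-1)!\,(n+v-1)!}{v!\,(v-1)!\,(n-v-1)!}
\sum_{\{u\}}\frac{E}{N\det G}\left(1-\frac EN\right)^{k-1}.
\label{T}
\end{equation}

The mean value obeys a simple identity. Let $y_i=1/s$ on occupied sites and $y_i=0$
elsewhere. Given a state with $s\ge2$, the mean changes in one update are
\begin{equation}
\overline{\Delta\sum_iy_if_i}=\frac1N\sum_ir_iy_i\Big(\frac1N\sum_jf_j-f_i\Big),
\qquad \overline{\Delta\frac Ns}=\frac1N\sum_ir_iy_i .
\label{drift}
\end{equation}
The first relation is~\eqref{dual} for $n=1$. The second holds because a given
particle $i$ jumps onto another with probability $r_i(s-1)/N^2$, and $N/s$ then
grows by $N/[s(s-1)]$. It follows that $\Lambda/s-\sum_iy_i\tau_i$, which is zero
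initially, grows on average by $1/N$ per update. Optional stopping gives
\begin{equation}
\overline{t(v)}=\frac1v\,\overline{\sum_{i\notin A}\tau_i},
\label{mean}
\end{equation}
where $A$ is the occupied set at time $t(v)$. For the pure system this is $N/v-1$.
In general $1-a_1-\dots-a_v\le v\,\overline{t(v)}/\Lambda\le1$.

\subsection{Scaling limit when $v=O(N)$}

Make the assumptions of section~2.5, and let $v/N\to x\in(0,1)$. Define $t_x$ by
$1+U(t_x)=1/x$, and let $k_v$ be the first $k$ with $1+U^{(N)}(k)\ge N/v$. For
$k=k_v+\lfloor\xi N^{1/2}\rfloor$ one has
$N^{1/2}[1+U^{(N)}(k)-N/v]\to\xi U'(t_x)$. Moreover $t(v)\le k/N$ if and only if
$N/s(k)\ge N/v$. Hence $N^{1/2}[t(v)-k_v/N]$ is asymptotically Gaussian, with
variance
\begin{equation}
\chi(x)=\frac{V(t_x)}{U'(t_x)^2}.
\label{chi}
\end{equation}
For the pure system this reduces to $\frac23-\frac1x+\frac1{3x^3}$, as
in~\cite{TF}.

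\subsection{Variational principle}

For $v=O(1)$ it is easier to work with~\eqref{compress} than with the Bethe roots,
and no genericity is then required. For $z>0$ put
\begin{equation}
R_n(z)=\sum_E\frac{w_n(E)}{z+\Lambda E}.
\end{equation}
By~\eqref{compress}, $\langle\Omega,(z+\Lambda H)^{-1}\Omega\rangle$ is the maximum
of $\langle\Omega,\Psi\rangle^2/\langle\Psi,(z+\Lambda X)\Psi\rangle$ over real
non-zero $\Psi\in\CV$. Inserting~\eqref{ext} and~\eqref{overlap}, we find
\begin{equation}
\frac1{R_n(z)}=\min_\rho\sum_{|C|\le n}\omega_{|C|}
\Big(z+\sum_{i\in C}\frac1{a_i}\Big)\rho(C)^2,\qquad
\omega_c=\binom mn\Big/\binom m{n-c}.
\label{var}
\end{equation}
The minimum is over real $\rho$ which satisfy~\eqref{constraint} and
$\rho(\emptyset)=1$. The weights do not depend on $N$. They are fixed by
$\omega_0=1$ and $\omega_{c+1}/\omega_c=(n-1+c)/(n-c)$.

The same quadratic form bounds the spectrum from below. Let
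$P_c=\omega_c\sum_{|C|=c}\rho(C)^2$, and let $X_c$ be the same sum with the factor
$\sum_{i\in C}1/a_i$ inserted. Since $\sum_ia_i=1$, the Cauchy--Schwarz inequality
applied to~\eqref{constraint} gives $X_{c+1}\ge(n-1+c)(n-c)P_c$ for $c<n$. It also
gives $X_n\ge n^2P_n$. All these coefficients are at least $2(n-1)$. Adding the
inequalities yields $\sum_cX_c\ge(n-1)\sum_cP_c$, so that every eigenvalue
satisfies
\begin{equation}
\Lambda E\ge n-1 .
\label{gap}
\end{equation}

Next we keep only the $K$ deepest traps. Put $b_K=1-a_1-\dots-a_K$, and define
\begin{equation}
M_{n,K}(z)=\min_{\rho(\emptyset)=1}\Bigg[\sum_{|C|\le n}\omega_{|C|}
\Big(z+\sum_{i\in C}\frac1{a_i}\Big)\rho(C)^2
+\sum_{|C|<n}\omega_{|C|+1}\frac{\delta_K(C)^2}{b_K}\Bigg].
\label{MK}
\end{equation}
Here $C\subset\{1,\dots,K\}$, and
$\delta_K(C)=(n-|C|)\rho(C)-\sum_{i\le K,\,i\notin C}\rho(C\cup i)$. There is no
other constraint, except that a vanishing denominator forces its numerator to
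vanish. The minimum is $+\infty$ if this is impossible. With this convention
$M_{n,N}=1/R_n$. For $K<K'$ one has
$\delta_K(C)=\delta_{K'}(C)+\sum_{K<i\le K'}\rho(C\cup i)$, and so
\[
\frac{\delta_K(C)^2}{b_K}\le\frac{\delta_{K'}(C)^2}{b_{K'}}
+\sum_{K<i\le K'}\frac{\rho(C\cup i)^2}{a_i}.
\]
Therefore $M_{n,K}$ is non-decreasing in $K$. Its first value is
$M_{n,0}=z+n(n-1)$.

\subsection{Scaling limit when $v=O(1)$}

Let $N\to\infty$, and suppose that each scaled depth $a_i^{(N)}$ tends to a limit,
now denoted by $a_i$. Any sequence of samples has a subsequence with this property.
The number $a_0=1-\sum_{i\ge1}a_i\ge0$ is the share of the shallow sites.
Appendix~C proves that
\begin{equation}
\frac1{R_n(z)}\longrightarrow M_{n,\infty}(z)=\lim_{K\to\infty}M_{n,K}(z),
\label{conv}
\end{equation}
where the right-hand side is computed with the limiting $a_i$.

The function $R_n$ is the Stieltjes transform of the measure with masses $w_n(E)$
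at the points $\epsilon=\Lambda E$. By~\eqref{conv} these measures converge
vaguely. If $k/(N\Lambda)\to\theta>0$, then $(1-E/N)^k$ and $\Lambda E(1-E/N)^{k-1}$
approach $\e^{-\epsilon\theta}$ and $\epsilon\,\e^{-\epsilon\theta}$, uniformly for
$0\le E\le N$. The bound~\eqref{gap} makes the terms of~\eqref{tail} exponentially
small in $n$, uniformly in $N$, since $d_{v,n}$ grows only polynomially. We can
thus pass to the limit term by term:
\begin{equation}
\Prob[\theta(v)>\theta]=\sum_{n=v+1}^\infty d_{v,n}\CZ_n(\theta),\qquad
\int_0^\infty\e^{-z\theta}\CZ_n(\theta)\,d\theta=\frac1{M_{n,\infty}(z)}.
\label{limit}
\end{equation}
The densities converge as well, $N\Lambda\,T_N(v,k)\to-\sum_nd_{v,n}\CZ_n'(\theta)$.

If $a_1=0$, then $M_{n,\infty}=M_{n,0}$ and $\CZ_n=\e^{-n(n-1)\theta}$. These are the
theta-function laws of~\cite{TF}, with $N$ replaced by $\Lambda$. For $a_1>0$,
\begin{equation}
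M_{n,1}=z+\min_\rho\left\{\frac{n-1}n\left[z\rho^2+\frac{\rho^2}{a_1}
+\frac{(n-\rho)^2}{1-a_1}\right]+\frac{(n-1)^2\rho^2}{1-a_1}\right\}.
\label{M1}
\end{equation}
This is strictly larger than $M_{n,0}$. Indeed the last two terms in the square
bracket add up to at least $n^2$, with equality only at $\rho=na_1$, where
$z\rho^2>0$. Hence $\CZ_2$ differs from its pure value. But
$\CZ_2=\sum_v[\phi_2(v+1)-\phi_2(v)]\,\Prob[\theta(v)>\theta]$, so at least one of
the laws differs. The pure laws therefore hold for all $v$ if and only if $a_1=0$.

\subsection{Deep traps and short-time behaviour}

If only $K$ of the $a_i$ are non-zero, then $M_{n,\infty}=M_{n,K}$ is the minimum of
a finite quadratic form, and each $\CZ_n$ is a finite sum of exponentials. Take
$K=1$ and $a_0=1-a_1>0$. With $\zeta=a_0z+n(n-1)$, equation~\eqref{M1} gives
$a_0M_{n,1}=\zeta-n(n-1)/(\zeta+1/a_1)$. Inverting the Laplace transform,
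\begin{equation}
\begin{gathered}
\CZ_n(\theta)=\e^{-[n(n-1)+\beta]y}
\left[\cosh(\gamma_ny)+\frac\beta{\gamma_n}\sinh(\gamma_ny)\right],\\
y=\frac\theta{a_0},\qquad\beta=\frac1{2a_1},\qquad\gamma_n=\sqrt{n(n-1)+\beta^2}.
\end{gathered}
\label{onetrap}
\end{equation}
Inserted in~\eqref{limit}, this is a one-parameter deformation of the
theta-function laws. At long times the tail decays as
$\exp\{-[v(v+1)+\beta-\gamma_{v+1}]y\}$. At short times it gives the second line
of~\eqref{short}, as shown in appendix~D.

In Bouchaud's model the depths are independent, with
$\Prob(\tau_i>\tau)=\tau^{-\alpha}$ for $\tau\ge1$. For $\alpha\ge1$ one has
$a_1^{(N)}\to0$ in probability, and the pure laws apply. For $\alpha<1$ the scaled
depths converge in distribution to $a_i=x_i^{-1/\alpha}/\sum_jx_j^{-1/\alpha}$,
where the $x_i$ are the points of a unit Poisson process on the
half-line~\cite{LWZ}. The law~\eqref{limit} then depends on the sample. Almost
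surely $a_0=0$, and $i^{1/\alpha}a_i$ lies between two positive constants.
Appendix~E shows that, for each $v$ and all small $\theta$,
\begin{equation}
c\,\theta^{-\alpha}\le-\ln\Prob[\theta(v)\le\theta]\le c'\,\theta^{-\alpha}\ln(1/\theta),
\label{sing}
\end{equation}
with positive constants $c$ and $c'$ which depend on the sample.

\section{Discussion}

The formula of Turban and Fortin has two ingredients. The coefficients $c_{s,n}$
only reflect the uniform choice of the destination, and they are unaffected by the
disorder. Since~\eqref{dual} holds for each firing separately, \eqref{S}
and~\eqref{moments} even remain true for time-dependent rates, or for any
prescribed order of the firings. The time dependence, on the other hand, is changed
completely. For distinct generic rates, the single exponential attached to each
$n\ge2$ is replaced by $\binom Nn$ Bethe modes. Their amplitudes are simple because
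the initial state and the sum over final states are represented by the same vector
$\Omega$.

By the usual duality, $s(k)$ is distributed as the number of opinions left in the
heterogeneous voter model when all opinions are initially different. Thus
$T_N(1,k)$ is the exact distribution of its consensus time. The estimate
$N\langle1/r\rangle$ of~\cite{MGR} for the time scale appears here as the
identity~\eqref{mean}. The survival of the pure laws under weak disorder is in line
with the general sufficient conditions of~\cite{Oliveira}, and the existence of a
different limit for $\alpha<1$ agrees with~\cite{HM}. Equation~\eqref{limit} gives
the laws themselves in these two cases and in all the intermediate ones.

Two questions are left open. With infinitely many deep traps, the limit law is
given by a monotone sequence of finite minimization problems, and we have no closed
form for it. We have also not decided whether the logarithm in~\eqref{sing} can be
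removed, nor found the constant which would then replace $\pi^2/4$.

\appendix

\section{Norm of the initial state}

For $\Omega$ one has $\rho(C)=\binom nc/\binom Nc$ when $|C|=c$. Moreover
$\omega_c=(n-1)_c\,(n-c)!/n!$. By~\eqref{ext} and the Chu--Vandermonde identity,
\begin{equation}
\binom mn\langle\Omega,\Omega\rangle
=\sum_{c=0}^n\omega_c\frac{\binom nc^2}{\binom Nc}
=\sum_{c=0}^n\frac{(-n)_c(n-1)_c}{c!\,(-N)_c}
=\frac{(-N-n+1)_n}{(-N)_n}=\frac1{\phi_n(N)}.
\end{equation}

\section{Gaussian fluctuations at finite density}

The mean number of jumps in $l$ updates of a walker started at $i$ obeys
\begin{equation}
U_i^{(N)}(l+1)-U_i^{(N)}(l)=\frac{r_i}N\big[1+U^{(N)}(l)-U_i^{(N)}(l)\big].
\end{equation}
This recursion, and the one for the position of the walker, are Euler schemes
for~\eqref{one}. By Gronwall's inequality their solutions and discrete derivatives
converge, uniformly in $i$ and on bounded time intervals.

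Fix a final number of updates $k_*$ with $k_*/N\to t$. By~\eqref{drift},
\begin{equation}
Y_k=\frac Ns+\sum_iy_i\,U_i^{(N)}(k_*-k)
\end{equation}
is a martingale as long as $s\ge2$. It starts at $1+U^{(N)}(k_*)\le1+k_*/N$ and ends
at $N/s(k_*)$. Stop it when $N/s$ first exceeds $2+t$. Its increments are then
$O(1/N)$, so by Doob's inequality it stays within $o(1)$ of $Y_0$ with probability
tending to one. Since $Y_k\ge N/s$, the probability of stopping tends to zero.

The same argument with an earlier final time gives $N/s(k)\to1+U(t')$ in
probability when $k/N\to t'$. Likewise
$\sum_iy_if(r_i)\to\langle g_r(t')f(r)\rangle$ for continuous $f$. To see this,
evolve $f$ backwards with the one-walker matrix. By~\eqref{drift} one again obtains
a martingale with increments $O(1/N)$.

Write $h_i=U_i^{(N)}(k_*-k-1)$. Up to a term known in advance, $Y_{k+1}-Y_k$ equals
$(h_j-h_i)/s$ if a particle jumps from $i$ to an empty site $j$. It equals
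$[Y_k-h_i+O(1/N)]/(s-1)$ if that particle coalesces, and zero if nothing moves. Each
pair $(i,j)$ has probability $r_i/N^2$. Hence $N^2$ times the mean square of this
random part is
\begin{equation}
\sum_ir_iy_i\Big[\frac1s\sum_{j=1}^N(h_j-h_i)^2-\sum_jy_j(h_j-h_i)^2+(Y_k-h_i)^2\Big]+o(1).
\label{square}
\end{equation}
In the limit $h_r=U_r(t-t')$ and $Y_k=1+U(t)$. The Markov property gives
$\langle g_rh_r\rangle=U(t)-U(t')$, and~\eqref{one} gives
\[
\partial_{t'}\Gamma=\big\langle rg_r\big[\langle h^2\rangle-2h_r\langle h\rangle
+h_r^2-2h_r\big]\big\rangle .
\]
Expanding the squares, one finds that~\eqref{square} converges in probability to
\begin{equation}
[1+U(t')]\,\partial_{t'}\Gamma+U'(t')\big\{[1+U(t)]^2-\Gamma\big\}.
\label{integrand}
\end{equation}
Since $Y_k$ is a martingale, $N$ times the mean of the random part converges to
$\langle g_r(t')U_r'(t-t')\rangle=U'(t)$.

All these quantities are bounded. So $N$ times the sum of the conditional variances
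converges in probability to the integral of~\eqref{integrand} over $0<t'<t$, minus
$tU'(t)^2$. An integration by parts, with $\Gamma(t,t)=0$, turns this
into~\eqref{V}. The increments of $N^{1/2}Y_k$ tend to zero uniformly, and the
martingale central limit theorem (\cite{HH}, corollary~3.1) completes the proof.

\section{Convergence of the minimum}

The form in~\eqref{MK} is lower semicontinuous in $(a,\rho)$, and it is coercive
because $z>0$. Since $1/R_n\ge M_{n,K}$ at finite $N$, it follows that
$\liminf1/R_n\ge M_{n,\infty}$. We complete the proof of~\eqref{conv} in three
cases.

\paragraph{Case $a_0>0$.}
Let $\rho$ be the minimizer of~\eqref{MK} for the limiting depths. By M\"obius
inversion, $\rho(C)=\sum_{D\supset C}\mu(D)$ for a signed measure $\mu$ on the sets
$D\subset\{1,\dots,K\}$ with $|D|\le n$. Then
$\delta_K(C)=\sum_{D\supset C}(n-|D|)\mu(D)$.

Choose $K_N\to\infty$ so slowly that $\sum_{i>K_N}a_i^{(N)}\to a_0$, and call the
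sites $i>K_N$ shallow. Their scaled depths are at most $1/K_N$. Complete each $D$ by
$n-|D|$ shallow sites, drawn independently with weights $a_i^{(N)}$ and conditioned
to be distinct. This gives a trial function for~\eqref{var}, with the following
values.
\begin{itemize}
\item On $C\subset\{1,\dots,K\}$ it equals $\rho(C)$.
\item On $C\cup i$, with $i$ shallow, it equals $[\delta_K(C)+o(1)]\,a_i^{(N)}/a_0$,
uniformly in $i$. These sets contribute $\omega_{|C|+1}\delta_K(C)^2/a_0+o(1)$.
\item On a set with two or more shallow sites it is at most a constant times the
product of their scaled depths. These sets contribute $O(1/K_N)$ in all.
\end{itemize}
Hence $\limsup1/R_n\le(b_K/a_0)M_{n,K}$. Since $b_K\to a_0$, this
proves~\eqref{conv}.

\paragraph{Case $a_0=0$, with finitely many $a_i>0$.}
Let $K$ be their number, so that $b_K=0$. If $M_{n,K}=\infty$ there is nothing to
prove. Otherwise the minimizer satisfies~\eqref{constraint}. Extended by zero, it is
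a trial function which gives $\limsup1/R_n\le M_{n,K}$.

\paragraph{Case $a_0=0$, with all $a_i>0$.}
Here $\sum_i|a_i^{(N)}-a_i|\to0$. We first show that $R_n$ has a limit which depends
only on the $a_i$. Make the number of updates a Poisson variable of mean
$N\Lambda\theta$, so that the sites fire independently at rates $1/a_i^{(N)}$. Then
$Z_n=\sum_Ew_n(E)\e^{-\Lambda E\theta}$, and $R_n$ is its Laplace transform. As
$\phi_n(N)\to1$, it suffices to study the probability of a collision before time
$\theta$ among $n$ independent walkers with uniform starting points.

We use the construction of Fontes and Mathieu~\cite{FM}. For each walker and each
$i\ge1$, take a unit Poisson process on a half-line $\lambda>0$, with independent
unit exponential marks $\xi$. The walker goes through the points with $i\le N$ in
order of increasing $\lambda$. For each one it stays a time $a_i^{(N)}\xi$ at site
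$i$. The time at which it reaches $\lambda$ converges in mean, uniformly for bounded
$\lambda$, and the limit tends to infinity with $\lambda$. So the finitely many
stays at sites $i\le K$ which begin before $\theta$ converge. The end points of the
limiting stays have continuous laws, and different walkers are independent.
Therefore the probability of a collision at a site $i\le K$ before $\theta$
converges, to a limit which depends only on the $a_i$.

To control the other sites, let $J(\theta)$ be the mean number of arrivals of one
walker at a given site, the initial placement included. It is the same for all
sites. Summing the renewal series gives
$\int\e^{-\theta'/\theta}dJ(\theta')=1/\Phi(\theta)$, and hence
\begin{equation}
J(\theta)\le\frac{\e}{\Phi(\theta)},\qquad
\Phi(\theta)=\sum_i\frac{a_i^{(N)}}{a_i^{(N)}+\theta}.
\label{J}
\end{equation}
The walker is reversible with respect to the weights $a_i^{(N)}$, and $J'(\theta)$
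is the stationary autocorrelation of the function $1/(Na_i^{(N)})$, whose mean is
$1$. Thus $J'$ is non-increasing and $J'\ge1$.

The mean time spent by a walker on sites $i>K$ before $\theta$ is at most
$b_KJ(\theta)$. Split the time interval at $\eta<\theta$, after which
$J'\le J(\eta)/\eta$. The mean number of arrivals of one walker on top of another,
at sites $i>K$, is then at most
\[
J(\eta)+\frac{J(\eta)}\eta\,b_KJ(\theta).
\]
Let $N\to\infty$, then $K\to\infty$, then $\eta\to0$. The bound vanishes, because
$b_K\to0$ and the limit of $\Phi(\eta)$ diverges as $\eta\to0$. So $R_n$ has a limit
which depends only on the $a_i$.

To identify it, apply the first case to the depths $(a_1,\dots,a_K,0,\dots)$, for
which the limit is $1/M_{n,K}$. A diagonal sequence of finite systems then has
depths tending to the $a_i$, and along it $R_n\to1/M_{n,\infty}$.

\section{Short times with one deep trap}

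Formula~\eqref{onetrap} gives $\CZ_1=1$, and $d_{1,n}=(-1)^n(2n-1)$. With
$x=n-\frac12$, the probability that $\theta(1)\le\theta$ is therefore
\begin{equation}
P=\e^{(1/4-\beta)y}\sum_{x\in\mathbb Z+1/2}x\sin(\pi x)\,\e^{-yx^2}Q(x),\qquad
Q=\cosh(\gamma y)+\frac\beta\gamma\sinh(\gamma y),
\end{equation}
where $\gamma^2=x^2+\beta^2-\frac14$. The function $Q$ is even and entire, and it is
$O(\e^{y|x|})$ uniformly for $y\le1$. Poisson summation gives
\begin{equation}
P=-2i\,\e^{(1/4-\beta)y}\sum_{l\ge0}(-1)^l\int_{-\infty}^\infty
xQ(x)\,\e^{-yx^2+i\pi(2l+1)x}\,dx .
\end{equation}
Shift the contour to $x=\xi+i\pi(2l+1)/(2y)$. The exponential becomes
$\e^{-y\xi^2}\e^{-\pi^2(2l+1)^2/(4y)}$, so the terms $l\ge1$ are negligible as
$y\to0$. For $l=0$,
\[
Q=i\sinh(y\xi)+\frac{2\beta y}\pi+O\big(y^2(1+|\xi|)\,\e^{y|\xi|}\big).
\]
Terms odd in $\xi$ integrate to zero, and $y\xi^2$ has mean $\frac12$ under the
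Gaussian weight. The mean of $xQ$ is thus $i(\frac12+\beta)+O(y^{1/2})$. Hence
\begin{equation}
P=\big[1+2\beta+O(y^{1/2})\big]\left(\frac\pi y\right)^{1/2}\e^{-\pi^2/(4y)},
\end{equation}
which is the second line of~\eqref{short}.

\section{Short times with Bouchaud traps}

We work at large finite $N$ in the continuous time of appendix~C, which leads to
the same limit laws. Constants do not depend on $N$ or $\theta$. In the limit
$N\to\infty$, both $\Phi(\theta)$ and the number of sites with $a_i\ge\theta$ are of
exact order $\theta^{-\alpha}$.

Each of these sites, independently and with probability at least $1/\e$, does not
fire before $\theta$. It is then still occupied. The probability that at most $v$ of
them behave in this way is exponentially small in their number. This is the first
inequality in~\eqref{sing}.

For the second, keep only the terms $|C|=1$ in~\eqref{var}, where
$\sum_i\rho(i)=n$. The Cauchy--Schwarz inequality gives
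$R_n(1/\theta)\le\theta\Phi(\theta)/[n(n-1)]$. Since $\e^{-x}\le1/(1+x)$, it follows
that at time $\theta$
\begin{equation}
\overline{\phi_n(s)}=Z_n\le\frac{\Phi(\theta)}{n(n-1)}.
\end{equation}
For $s\ge2n(n-1)$ one has $\phi_n(s)\ge1-n(n-1)/s\ge\frac12$. Take the smallest $n$
with $n(n-1)\ge4\Phi(\theta)$. By Markov's inequality, with probability at least
$\frac12$ no more than $c_1\theta^{-\alpha}$ particles are left at time $\theta$.

A walker on any site jumps within a time $\theta$ with probability at least
$1-\e^{-\theta/a_1}$, and it is then uniformly distributed. Because $J'\ge1$, it is
on site $1$ a time $\theta'$ later with probability at least
$a_1(1-\e^{-\theta'/a_1})$. Whatever its starting point, it is therefore on site $1$
after a time $2\theta$ with probability at least $q=a_1(1-\e^{-\theta/a_1})^2$.

Coalescing walkers can be built from independent ones, a merged pair following the
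path with the smaller label. If all the independent paths end on site $1$, a single
particle is left. Hence
\begin{equation}
\Prob[\theta(v)\le3\theta]\ge\Prob[\theta(1)\le3\theta]\ge\tfrac12\,q^{\,c_1\theta^{-\alpha}}.
\end{equation}
Since $q$ is of order $\theta^2$, this is the second inequality in~\eqref{sing}.

\end{document}
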